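\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\LZgr}{\mathsf{LZ_{gr}}}
\newcommand{\LZopt}{\mathsf{LZ_{opt}}}

\title{Greedy Versus Bit-Optimal LZ77 Encodings:\\ Tight Bounds for All Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When LZ77 phrases are written with variable-length integer codes, the greedy parsing need not minimize the number of output bits. We determine how much it can lose. For strings of length $n$ with $\sigma$ distinct letters and $\Theta(z)$ greedy phrases, the worst-case ratio between the sizes of the greedy and optimal encodings is
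$\Theta(\min\{z, \frac{z\log n}{\sigma\log\sigma}, \frac{\log n}{\log(1+\log_\sigma z)}\})$
for all feasible $n,z,\sigma$. This improves both the upper and the lower bound of Kosolobov (STACS 2018) and solves the problem that he left open for non-constant alphabets. Our examples have exactly $z$ phrases whenever $n\ge(1+\epsilon)z\log_\sigma z+C_\epsilon z$, while every string satisfies $n\ge z\log_\sigma z-4z$. We also obtain tight bounds when some or all components of the phrases are Huffman-coded. In particular, with Huffman-coded distances and lengths, the worst-case ratio on binary strings rises from $\Theta(\frac{\log n}{\log\log\log n})$ to $\Theta(\log n)$.
\end{abstract}

\section{Introduction}

The LZ77 scheme~\cite{LZ77} underlies many general-purpose compressors. It cuts a string into phrases and describes each phrase by a triple $\langle d,\ell,c\rangle$: go back $d$ positions, copy $\ell-1$ letters, and append the letter $c$. A string usually admits many such parsings. The greedy one, which always takes the longest available phrase, has the fewest phrases (see, e.g.,~\cite{StorerSzymanski}). So it is the best choice if all triples have the same size.

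With variable-length codes, such as those of Elias~\cite{Elias}, a triple takes $\Theta(\log d+\log\ell+\log c)$ bits,\footnote{Logarithms without a subscript are binary.} and several short references can be cheaper than one distant reference. Let $\LZgr$ and $\LZopt$ be the sizes in bits of the greedy and of the smallest encoding of a string of length $n$. Ferragina, Nitto, and Venturini~\cite{FNV} showed how to compute the smallest encoding. They also proved that $\LZgr/\LZopt$ is always $O(\log n)$ and can be $\Omega(\frac{\log n}{\log\log n})$.

Kosolobov~\cite{Kosolobov} refined these bounds using the number $z$ of greedy phrases and the alphabet size $\sigma$. He proved an upper bound and constructed examples, with $\Theta(z)$ phrases, giving a lower bound:
\begin{equation}\label{eq:old}
O\Big(\min\Big\{z,\frac{\log n}{\log\log_\sigma z}\Big\}\Big)
\quad\text{and}\quad
\Omega\Big(\min\Big\{z,\frac{\log n}{\log\log_\sigma z+\log\sigma}\Big\}\Big).
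\end{equation}
The two bounds agree for constant alphabets, where the maximum over $z$ is $\Theta(\frac{\log n}{\log\log\log n})$. By a separate construction based on Steiner systems, he reached the ratio $\Omega(\log n)$ with $\sigma=O(\log n)$ and $z=O(\log^2 n)$. He asked for the tight bound in terms of $n,z,\sigma$, and whether the ratio $\Omega(\log n)$ is possible on less compressible strings. He also asked for a similar analysis of schemes that use entropy coding. We know of no later improvement of~\eqref{eq:old}. Wu~\cite{Wu} recently studied LZ77 with Huffman-coded fields, but from the viewpoint of compression rates.

We answer the first two questions completely, and the third one for Huffman coding. Throughout the paper we put
\[
\lambda=\log(1+\log_\sigma z),\qquad F=\log n+\sigma\log\sigma+z\lambda .
\]
Our main result is that the worst-case ratio is $\Theta(z\log n/F)$; see Table~\ref{tbl}.

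\begin{table}[ht]
\caption{The worst-case value of $\LZgr/\LZopt$ for strings with $\sigma$ distinct letters. In the last column the number of phrases is fixed up to a constant factor, or exactly in the range of Theorem~\ref{thm:lower}.}
\label{tbl}
\begin{center}
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c}
\toprule
encoders & parameters $n,\sigma$ & parameters $n,z,\sigma$\\
\midrule
fixed & $\Theta(\min\{\frac n\sigma,\frac{\log n}{\log(2+\log_\sigma\log n)}\})$ & $\Theta(\min\{z,\frac{z\log n}{\sigma\log\sigma},\frac{\log n}{\log(1+\log_\sigma z)}\})$\\
Huffman for $d$ and $\ell$ & $\Theta(\min\{\frac n\sigma,\log n\})$ & $\Theta(\min\{z,\frac{z\log n}{\sigma\log\sigma},\log n\})$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

Neither bound in~\eqref{eq:old} is tight in general. The upper bound misses the cost of introducing the letters, which is easy to account for (Theorem~\ref{thm:upper}). The main work is to remove the term $\log\sigma$ from the lower bound, where it can cost a factor $\Theta(\log n)$. Theorem~\ref{thm:lower} gives a single string on which the greedy encoding is as large, and the optimal encoding as small, as the parameters allow. It follows, for instance, that the ratio $\Omega(\log n)$ occurs even with $z=\Theta(n)$.

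As in~\cite{FNV,Kosolobov}, our examples consist of two similar parts separated by a long run. The second part must contain many distinct short substrings and yet be cheap to encode by local references. In~\cite{Kosolobov} this is achieved either by a Gray code, which costs an extra $\log\sigma$ bits per step, or by a hierarchy of Steiner systems, which supplies pairs of letters at constant amortized cost. We use a counter that has the advantages of both. Its lowest digit is split into two letters that run through the Z-order of Morton~\cite{Morton}, so that these letters can usually be copied from nearby.

Section~\ref{sec:prelim} fixes the model and collects basic facts. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:huffman} treats Huffman coding, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

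We write $[i..j]$ for $\{i,i+1,\ldots,j\}$ and $s[i..j]$ for the substring of $s$ at these positions, which are numbered from $1$. As in~\cite{Kosolobov}, the letters of a string of length $n$ are integers from $[0..n]$. The number of distinct letters that occur in the string is denoted by $\sigma$, and we assume $\sigma\ge2$.

A \emph{parsing} of $s$ is a decomposition into nonempty \emph{phrases} with the following property. The \emph{copied part} of each phrase, which is the phrase without its last letter, is empty or has an occurrence that starts earlier (the two may overlap). The last letter of a phrase is \emph{explicit}, and a phrase of length one is a \emph{literal}. A phrase is represented by $\langle d,\ell,c\rangle$, where $\ell$ is its length, $c$ is its explicit letter, and $d$ is the distance to a chosen earlier occurrence of its copied part ($d=0$ for a literal).

Until Section~\ref{sec:huffman}, the three components are written with three fixed prefix-free codes, each of which spends $\Theta(\log(x+2))$ bits on the number $x$. Hidden constants may depend on these codes. The minimum size of an encoding of $s$ is $\LZopt$. The \emph{greedy parsing} is built from left to right by always taking the longest possible phrase. It has $z$ phrases, and $\LZgr$ is the size of its encoding under the best choice of distances.

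Call $s[i..j]$ \emph{fresh} if this string has no occurrence starting before position $i$. A substring that contains a fresh one is fresh. A copied part contains no fresh substring, so in every parsing each fresh substring contains an explicit letter. Each greedy phrase, except possibly the last, is the shortest fresh substring starting at its position.

The following facts are standard; for (b) see~\cite{Kosolobov}, and for (c) see~\cite{RRRS}.

\begin{lemma}\label{lem:basic}
For every string the following hold.
\begin{enumerate}
\item[(a)] Every parsing has at least $z$ phrases, and $z\ge\sigma$.
\item[(b)] A phrase of any parsing overlaps at most two greedy phrases.
\item[(c)] There are at most $rz$ distinct substrings of length $r$.
\item[(d)] $n\ge z(\log_\sigma z-4)$. In particular, $z\log_\sigma z\le5n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In any parsing, each of the first $z-1$ greedy phrases contains an explicit letter, and the last letter of the string is explicit. The first occurrence of each letter is explicit as well.

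(b) Otherwise the copied part of the phrase would contain a fresh greedy phrase.

(c) The leftmost occurrence of each such substring contains one of the $z$ explicit letters of the greedy parsing.

(d) Let $q=\lfloor\log_\sigma z\rfloor$. The first $z-1$ greedy phrases are distinct, so at least $z-1-2\sigma^j$ of them are longer than $j$. Summing over $j\in[0..q-1]$ gives $n\ge q(z-1)-2\sigma^q\ge(q-3)z$.
\end{proof}

The next lemma lets us prescribe both the length and the number of phrases.

\begin{lemma}\label{lem:stretch}
Let $f_1\cdots f_t$ be the greedy parsing of a string $w$, let $2\le z\le t$, and let $n\ge|w|$. Let $a$ and $b$ be the last letters of $f_{z-1}$ and $f_z$. Put $s=f_1\cdots f_{z-1}a^rb$, where $r\ge0$ is chosen so that $|s|=n$. Then the greedy phrases of $s$ are $f_1,\ldots,f_{z-1},a^rb$. Moreover, every parsing of $w$ yields a parsing of $s$ that consists of some initial phrases of the given parsing and at most two further phrases.
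\end{lemma}
\begin{proof}
For $i<z$, the property that $f_i$ is the shortest fresh substring at its position depends only on $f_1\cdots f_i$. The string $a^r$ also occurs one position earlier, so $a^rb$ is a phrase. For the last claim, cut the given parsing at the end of $f_{z-1}$ and append $a^rb$; a nonempty prefix of a phrase is again a valid phrase.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Every triple takes $O(\log n)$ bits, so $\LZgr=O(z\log n)$. It remains to show that $\LZopt=\Omega(F)$. For fixed codes, the terms $\log n$ and $z\lambda$ were obtained in~\cite{Kosolobov} from the lengths of the phrases. We prove a stronger statement about the second term, which is needed in Section~\ref{sec:huffman}: either the lengths or the distances suffice to force it.

\begin{lemma}\label{lem:count}
Fix $\alpha\in(0,1]$. Suppose that the triples of a parsing are written with three prefix-free codes with nonempty codewords; the codes may depend on the parsing. Suppose that the code for lengths or the code for distances spends at least $\alpha\log(x+2)$ bits on every value $x$. Then the codewords occupy $\Omega(z\lambda)$ bits.
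\end{lemma}
\begin{proof}
Let $B$ be the total length of the codewords, and let $\mu=\log_\sigma z$. Since $B\ge z$, we may assume that $\mu$ exceeds a sufficiently large constant. For each of the first $z-1$ greedy phrases $f$, let $g(f)$ be the concatenation of those phrases of the given parsing that overlap $f$, and let $b(f)$ be the total length of their codewords. By Lemma~\ref{lem:basic}(b), $\sum_f b(f)\le2B$.

The substring $g(f)$ contains $f$ and is therefore fresh. So, if $g(f)$ and $g(f')$ are equal as strings, they start at the same position, and both $f$ and $f'$ overlap their common first phrase. By Lemma~\ref{lem:basic}(b), each string equals $g(f)$ for at most two phrases $f$.

Call $f$ \emph{cheap} if $b(f)\le\frac\alpha2\log\mu$. We count the strings $g(f)$ with $f$ cheap.
\begin{itemize}
\item If the hypothesis holds for lengths, the lengths $\ell_i$ of the phrases of $g(f)$ satisfy $\sum\ell_i\le\prod(\ell_i+2)\le\sqrt\mu$. There are at most $\sigma^{\sqrt\mu+1}$ such strings.
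\item If it holds for distances, all distances in $g(f)$ are at most $\sqrt\mu$. Then $g(f)$ is determined by the concatenation of its codewords and by the $\lfloor\sqrt\mu\rfloor$ letters preceding it (or all preceding letters, if there are fewer). This leaves at most $2\sqrt\mu\cdot\sigma^{\sqrt\mu+1}$ possibilities.
\end{itemize}
In both cases the number of cheap phrases is at most $4\sqrt\mu\,\sigma^{\sqrt\mu+1}\le\sigma^{\sqrt\mu+3+\log\mu}\le\sigma^{\mu-2}\le z/4$. Hence $2B\ge(\frac34z-1)\frac\alpha2\log\mu=\Omega(z\lambda)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every string of length $n$ with $\sigma$ distinct letters and $z$ greedy phrases satisfies $\LZopt=\Omega(F)$, and hence
\[
\frac{\LZgr}{\LZopt}=O\Big(\frac{z\log n}{F}\Big)=O\Big(\min\Big\{z,\ \frac{z\log n}{\sigma\log\sigma},\ \frac{\log n}{\log(1+\log_\sigma z)}\Big\}\Big).
\]
\end{theorem}
\begin{proof}
Let an optimal encoding have $t$ phrases. One of them has length at least $n/t$, so $\LZopt=\Omega(t+\log(n/t))=\Omega(\log n)$. Each of the $\sigma$ distinct letters is explicit at least once, which costs $\Omega(\sum_{x<\sigma}\log(x+2))=\Omega(\sigma\log\sigma)$ bits. Lemma~\ref{lem:count} supplies the third term of $F$.
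\end{proof}

\section{Lower Bound}\label{sec:lower}

We now show that the estimates $\LZgr=O(z\log n)$ and $\LZopt=\Omega(F)$ are attained simultaneously. The condition on $n$ below should be compared with the necessary condition in Lemma~\ref{lem:basic}(d).

\begin{theorem}\label{thm:lower}
For every $\epsilon\in(0,1]$ there is a constant $C$ such that the following holds for all integers $2\le\sigma\le z$ and $n\ge(1+\epsilon)z\log_\sigma z+Cz$. There is a string of length $n$, with set of letters $[0..\sigma-1]$ and exactly $z$ greedy phrases, for which
\[
\LZgr=\Theta(z\log n)\qquad\text{and}\qquad\LZopt=\Theta(F).
\]
The hidden constants depend only on $\epsilon$ and on the encoders.
\end{theorem}

We will choose four constants $\kappa,\delta,K,C$, in this order, each depending only on $\epsilon$. The main construction handles $z\ge K\sigma$. It needs four service letters, so for small alphabets we build it over a larger alphabet and then translate it by a prefix-synchronized code in the style of Gilbert~\cite{Gilbert}. A map $\phi$ from letters to strings is extended to strings by concatenation.

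\begin{lemma}\label{lem:phi}
There is a constant $\kappa$ such that for every $\sigma\ge2$ there are integers $h\in[1..\kappa]$ and $\gamma\in[8..\kappa\sigma]$ and an injective map $\phi\colon[0..\gamma-1]\to[0..\sigma-1]^h$ with these properties:
\begin{enumerate}
\item[(a)] $h\le(1+\epsilon/2)\log_\sigma(\gamma-4)$;
\item[(b)] every letter of $[0..\sigma-1]$ occurs in some $\phi(a)$;
\item[(c)] for all nonempty strings $V$ and $W$, every occurrence of $\phi(V)$ in $\phi(W)$ is the image of an occurrence of $V$ in $W$;
\item[(d)] $\phi$ is the identity, or $\sigma\le\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sigma$ exceeds a suitable constant, the identity works. For the finitely many other $\sigma$, fix $g\ge3$ with $g^2+g+1\le(1+\epsilon/2)(g^2-g-1)$. Let the images $\phi(a)$ be all the strings
\[
0^g\,1\,u_1\,1\,u_2\,1\cdots u_g\,1,\qquad u_1,\ldots,u_g\in[0..\sigma-1]^{g-1}.
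\]
Then $h=g^2+g+1$ and $\gamma=\sigma^{g^2-g}$. Since $\gamma-4\ge\gamma/\sigma$, (a) holds. In $\phi(W)$ the string $0^g$ occurs only at the beginnings of the images of letters, which gives (c). The remaining claims hold for large enough $\kappa$.
\end{proof}

\subsection*{The counter}

Assume that $z\ge K\sigma$, where $K\ge\kappa$, so that $\gamma\le z$. Put
\[
\tau=\gamma-4,\quad p=\lfloor\log_4\tau\rfloor,\quad m=\lceil\log_\tau z\rceil,\quad M=m+5,\quad N=\lceil(z+1)(M+5)/M\rceil .
\]
Then $p\ge1$, $\log\gamma=O(p)$, $4^p\le z$, and $z\le N\le2(z+1)\le4^p\tau^m$. Lemma~\ref{lem:phi}(a) gives
\begin{equation}\label{eq:M}
hM\le(1+\epsilon/2)\log_\sigma z+6h,
\end{equation}
so $\log M=O(\lambda)$.

The letters $0,1,2,3$ are service letters. A \emph{digit} $x\in[0..\tau-1]$ is written as the letter $\bar x=x+4$. For $i\in[0..N-1]$, let $H_i$ be the $m$-digit expansion of $\lfloor i/4^p\rfloor$ in base $\tau$, with the most significant digit first. Let $i_0,i_1,\ldots$ be the bits of $i$, starting from the lowest, and put
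\[
x_i=\sum_{j<p}i_{2j}2^j,\qquad y_i=\sum_{j<p}i_{2j+1}2^j .
\]
The map $i\bmod4^p\mapsto(x_i,y_i)$ is a bijection onto $[0..2^p-1]^2$; this is the Z-order. Define the \emph{blocks} $B_i$, each of length $M$, and the string $Q$ by
\[
B_i=H_i\,1\,\bar x_i\,2\,\bar y_i\,2,\qquad Q=B_0B_1\cdots B_{N-1}.
\]

\begin{lemma}\label{lem:windows}
The string $\phi(Q)$ has more than $Lz$ distinct substrings of length $L=h(M+5)$.
\end{lemma}
\begin{proof}
We first show that a substring $v$ of $Q$ of length $M+4$ determines its position. Let $r$ be the number of letters of $v$ before its first letter $1$; then $r\le M-1$. This letter $1$ belongs to some block $B_i$, and it suffices to recover $i$. The next four letters lie in $v$ and determine $i\bmod4^p$. If $r\ge m$, then $v$ also contains $H_i$, and we are done.

Otherwise $v$ contains the last $r$ digits of $H_i$ and the first $m-r$ digits of $H_{i+1}$. Put $D=4^p\tau^r$. The former digits, together with $i\bmod4^p$, determine $i\bmod D$ and hence $(i+1)\bmod D$. The latter digits determine $\lfloor(i+1)/D\rfloor$. Thus $i$ is determined.

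Every substring of $\phi(Q)$ of length $L$ contains $\phi(v)$ for some such $v$. By Lemma~\ref{lem:phi}(c), it therefore occurs in $\phi(Q)$ only once. Finally, $|\phi(Q)|=hNM\ge(z+1)L$.
\end{proof}

Next we define the \emph{standard parsing} of $Q$. Let $r_0=m$. For $i>0$, let $m-r_i$ be the length of the longest common prefix of $H_{i-1}$ and $H_i$. For $x\in[1..2^p-1]$, let $\nu(x)$ be the index of the lowest nonzero bit of $x$, and let $\nu(0)=p$. The block $B_i$ is parsed as follows.
\begin{enumerate}
\item The first $m-r_i+1$ letters of $H_i1$ form one phrase, whose copied part (if nonempty) is taken from $B_{i-1}$. The other $r_i$ letters of $H_i1$ are literals.
\item If $y_i\ne0$, then $\bar x_i2$ is one phrase, with $\bar x_i$ copied from $B_{i-2^e}$ for $e=2\nu(y_i)+1$. Otherwise it is two literals.
\item If $x_i\ne0$, then $\bar y_i2$ is one phrase, with $\bar y_i$ copied from $B_{i-2^e}$ for $e=2\nu(x_i)$. Otherwise it is two literals.
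\end{enumerate}
The reference in rule 2 is valid because subtracting $2^e$ from $i$ clears one bit of $y_i$ and leaves $x_i$ unchanged. Rule 3 is symmetric.

\begin{lemma}\label{lem:standard}
The standard parsing has at most $m+6t$ phrases in the first $t$ blocks, and
\begin{equation}\label{eq:sum}
\sum_{i<N}\big(p\,r_i+\nu(x_i)+\nu(y_i)\big)=O(z).
\end{equation}
Its encoding takes $O(z\lambda)$ bits, of which $O(z)$ are spent on explicit letters.
\end{lemma}
\begin{proof}
For $i>0$ and $j\ge1$, the inequality $r_i\ge j$ implies that $4^p\tau^{j-1}$ divides $i$. Hence $\sum_{0<i<t}r_i\le2t/4^p$. The block $B_i$ has at most $5+r_i$ phrases, and the first claim follows. Also,
\[
\sum_{i<N}p\,r_i\le pm+2pN/4^p=O(z),
\]
because $pm\le(\log_\tau z+1)\log\tau\le2\log z$.

For $j\in[1..p]$, a fraction $2^{-j}$ of the numbers $x\in[0..2^p-1]$ satisfy $\nu(x)\ge j$. So the average of $\nu(x)$ is less than $1$. Since $(x_i,y_i)$ runs through all pairs with period $4^p$, we get $\sum_{i<N}(\nu(x_i)+\nu(y_i))\le2(N+4^p)=O(z)$. This proves~\eqref{eq:sum}.

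An explicit digit costs $O(p)$ bits, and a service letter costs $O(1)$ bits. Rule 1 has $r_i$ explicit digits. Rules 2 and 3 have an explicit digit only if $\nu(y_i)=p$ or $\nu(x_i)=p$, respectively. Thus the explicit letters of $B_i$ cost $O(1+p\,r_i+\nu(x_i)+\nu(y_i))$ bits. A reference that goes $2^e$ blocks back has distance $2^eM$. So the distances and lengths in $B_i$ cost $O(\log M+r_i+\nu(x_i)+\nu(y_i))$ bits. It remains to sum over $i$ and apply~\eqref{eq:sum}.
\end{proof}

\subsection*{The examples}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Section~\ref{sec:upper}, it suffices to construct a string with $\LZgr=\Omega(z\log n)$ and $\LZopt=O(F)$.

\medskip\noindent\emph{Case 1: $z\ge K\sigma$.}
Choose $\delta>0$ so that
\[
\delta\le\frac1{100\kappa}\qquad\text{and}\qquad(1+4\delta)(1+\epsilon/2)\le(1-\delta)(1+\epsilon).
\]
Put $k=\lfloor\delta z\rfloor$ and $\rho=\lfloor\delta n/h\rfloor$. For large $K$ and $C$ we have $k=\Theta(z)$, $\rho=\Theta(n)$, and $\rho\ge2$. For $j\in[1..k]$, let $Q_j=B_{4j-4}B_{4j-3}B_{4j-2}B_{4j-1}$, so that $Q_1\cdots Q_k$ is a prefix of $Q$. Define
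\[
A=0\,1\,2\cdots(\gamma-1),\qquad P=Q_1\,3\,Q_2\,3\cdots Q_k\,3,\qquad W=A\,P\,0^\rho\,Q,\qquad w=\phi(W).
\]
We have $|w|=h\gamma+hk(4M+1)+h\rho+hNM$ and $NM\le(z+2)(M+5)$. By~\eqref{eq:M},
\[
|w|\le\delta n+(1+4\delta)(1+\epsilon/2)\,z\log_\sigma z+C'z
\]
for a constant $C'$ that depends only on $\kappa$. Hence $|w|\le n$ if $(1-\delta)C\ge C'$. By Lemmas~\ref{lem:windows} and~\ref{lem:basic}(c), the greedy parsing $f_1f_2\cdots$ of $w$ has more than $z$ phrases. Let $s$ be the string of length $n$ with exactly $z$ greedy phrases that Lemma~\ref{lem:stretch} produces from $w$.

\smallskip\noindent\emph{A short encoding.}
Parse $W$ as follows. The letters of $A$ are literals, and $0^\rho$ is split into the phrases $0$ and $0^{\rho-1}$. The blocks of $Q$ receive the standard parsing. So do the blocks of $P$, with references inside $P$, and the letters $3$ are literals. In $P$, a reference that goes $2^e$ blocks back has distance
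\begin{equation}\label{eq:dist}
2^eM+\lfloor2^e/4\rfloor\qquad\text{or}\qquad2^eM+\lceil2^e/4\rceil,
\end{equation}
which is less than twice the corresponding distance in $Q$. By Lemma~\ref{lem:standard}, this parsing of $W$ costs $O(\gamma\log\gamma+\log n+z\lambda)=O(F)$ bits.

To obtain a parsing of $w$, replace each phrase $\langle d,\ell,c\rangle$ with $\langle hd,\,h(\ell-1)+1,\,\phi(c)[1]\rangle$ followed by $h-1$ literals. By Lemma~\ref{lem:phi}(d), either nothing changes, or $h$ and $\sigma$ are bounded by $\kappa$ and the cost grows by at most a constant factor. Lemma~\ref{lem:stretch} then gives a parsing of $s$ at an additional cost of $O(\log n)$ bits. Thus $\LZopt=O(F)$.

\smallskip\noindent\emph{The greedy encoding.}
Consider the prefix $u=\phi(A\,P\,0^\rho\,Q_1\cdots Q_k)$ of $w$. The parsing just described splits $u$ into at most
\[
h\big(\gamma+2(m+24k)+k+2\big)\le\kappa(\kappa z/K+2\log z+4)+0.49z
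\]
phrases. For large $K$ this is less than $z$. By Lemma~\ref{lem:basic}(a), $u$ has fewer than $z$ greedy phrases, so $u$ is a prefix of $f_1\cdots f_{z-1}$ and hence of $s$. In particular, $s$ contains $\phi(A)$, and with it all $\sigma$ letters.

Fix $j\in[1..k]$ and consider the copy of $\phi(Q_j)$ that follows $\phi(0^\rho)$. This copy is not fresh, so it contains none of the phrases $f_1,\ldots,f_{z-1}$. It is therefore covered by at most two of them. One of these phrases contains at least $2hM$ of its $4hM$ letters. The copied part of that phrase contains at least $2hM-1$ of these letters, and hence contains $\phi(B_i)$ for one of the four blocks $B_i$ of $Q_j$.

In $W$, a letter $1$ followed by a digit occurs only inside a block, right after its first $m$ letters. As the blocks are pairwise distinct, $B_i$ occurs in $W$ exactly twice: once in $P$ and once in $Q$. By Lemma~\ref{lem:phi}(c), the phrase must copy $\phi(B_i)$ from $\phi(P)$. Its distance is therefore exactly
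\[
h(|P|+\rho-j+1)\ge h\rho .
\]
These numbers are different for different $j$. So, for every choice of references, the greedy encoding of $s$ contains $k$ distinct distances of size $\Omega(n)$. Hence $\LZgr=\Omega(z\log n)$.

\medskip\noindent\emph{Case 2: $z<K\sigma$.}
Put $k=\lfloor\sigma/2\rfloor-1$ and $\rho=\lfloor n/2\rfloor$. Name the letters $0,1,a_1,\ldots,a_k,b_1,\ldots,b_k$. Let $E$ be the remaining letter if $\sigma$ is odd, and the empty string otherwise. Fix a constant $r$ with $2^{r-1}\ge rK$, so that $\sigma^r\ge r(z+1)$. A de Bruijn sequence of order $r$ contains every string of $[0..\sigma-1]^r$ exactly once~\cite{deBruijn}; let $Y$ be its prefix of length $r(z+1)$. Define
\[
w=a_1\cdots a_k\;0^\rho\,1\;a_1b_1\cdots a_kb_k\;E\;Y .
\]
For large $C$ we have $|w|\le n$. By Lemma~\ref{lem:basic}(c), $w$ has at least $z$ greedy phrases. The first $\sigma$ of them are
\[
a_1,\ \ldots,\ a_k,\quad 0,\quad 0^{\rho-1}1,\quad a_1b_1,\ \ldots,\ a_kb_k,\quad\text{and $E$ if it is nonempty,}
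\]
and each ends with a new letter. Hence the string $s$ produced by Lemma~\ref{lem:stretch} contains all $\sigma$ letters, even if $z=\sigma$.

At least $k-1$ of the phrases $a_ib_i$ are greedy phrases of $s$. The phrase $a_ib_i$ necessarily has distance $k+\rho+i$, and these distances are again distinct and of size $\Omega(n)$. Together with $\LZgr\ge\LZopt=\Omega(\log n)$, this gives $\LZgr=\Omega(\sigma\log n)=\Omega(z\log n)$.

On the other hand, we can encode $0^\rho$ with two phrases and the other $O(\sigma)$ letters of $w$ as literals. By Lemma~\ref{lem:stretch}, $\LZopt=O(\log n+\sigma\log\sigma)=O(F)$.
\end{proof}

If, as in~\cite{Kosolobov}, the number of phrases is prescribed only up to a constant factor, no restriction remains. Indeed, by Lemma~\ref{lem:basic}, the parameters of every string satisfy the hypothesis of the next corollary.

\begin{corollary}\label{cor:all}
Let $2\le\sigma\le z\le n$ and $z\log_\sigma z\le5n$. There is a string of length $n$ with $\sigma$ distinct letters and $\Theta(z)$ greedy phrases for which $\LZgr/\LZopt=\Theta(z\log n/F)$.
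\end{corollary}
\begin{proof}
Take $C$ from Theorem~\ref{thm:lower} with $\epsilon=1$, and let $z'=\lfloor z/(5C+10)\rfloor$. If $z'\ge\sigma$, apply the theorem with $z'$ phrases. Otherwise $z=\Theta(\sigma)$. If $n\ge(C+2)\sigma$, apply the theorem with $\sigma$ phrases. In the remaining case $n=\Theta(\sigma)$, the claimed ratio is $\Theta(1)$, and any string of length $n$ with $\sigma$ distinct letters will do.
\end{proof}

Taking $\sigma=\lceil\sqrt z\rceil$ shows that the ratio $\Theta(\log n)$ is attained for every $z\in[\lceil\log n\rceil..n]$, with $\Theta(z)$ phrases. This answers the second question of~\cite{Kosolobov}. Maximizing over $z$ gives the tight bound for each alphabet size.

\begin{corollary}\label{cor:nsigma}
For $2\le\sigma\le n$, the maximum of $\LZgr/\LZopt$ over the strings of length $n$ with $\sigma$ distinct letters is
\[
\Theta\Big(\min\Big\{\frac n\sigma,\ \frac{\log n}{\log(2+\log_\sigma\log n)}\Big\}\Big).
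\]
\end{corollary}
\begin{proof}
We may assume that $n$ is large. For $\sigma\ge\sqrt n$, the claimed value is $\Theta(\min\{n/\sigma,\log n\})$. The upper bound follows from Theorem~\ref{thm:upper} and $z\le n$, and the lower bound from Corollary~\ref{cor:all} with $z=n$.

For $\sigma<\sqrt n$, the claimed value is $\Theta(\log n/\Lambda)$, where $\Lambda=\log(2+\log_\sigma\log n)$. If $z<\sqrt{\log n}$, then $z=O(\log n/\Lambda)$; otherwise $\lambda=\Omega(\Lambda)$. In both cases Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, use Corollary~\ref{cor:all} with $z=\lceil\max\{\log n,\sigma\log\sigma\}\rceil$, for which $F=O(z\Lambda)$.
\end{proof}

One might hope that Theorem~\ref{thm:lower} holds, with exactly $z$ phrases, for every triple $(n,z,\sigma)$ realized by some string. This is false.

\begin{proposition}\label{prop:limit}
Let $\sigma=\lceil n^{2/3}\rceil$ and $n\to\infty$. There are strings of length $n$ with $\sigma$ distinct letters and $z=(\frac12+o(1))n$. All such strings have $\LZgr/\LZopt=O(1)$, although $z\log n/F=\Theta(\log n)$.
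\end{proposition}
\begin{proof}
Take $0\,1\cdots(\sigma-1)$ followed by $n-\sigma$ letters of a de Bruijn sequence of order $2$. By Lemma~\ref{lem:basic}(c), $z\ge(n-\sigma-1)/2$. At most $\sigma$ fresh phrases have length one, so $n\ge2(z-1)-\sigma$. Thus $z=(\frac12+o(1))n$.

Now take any string with these parameters. If $t$ greedy phrases have length at most two, then $n\ge t+3(z-t)$, so $t\ge(\frac14-o(1))n$. Hence $\Omega(n)$ greedy phrases are fresh and have length exactly two. They are distinct strings, so only $O(\sigma n^{1/4})=o(n)$ of them contain a letter smaller than $n^{1/4}$. In any parsing, each of the others contains an explicit letter that costs $\Omega(\log n)$ bits. Therefore $\LZopt=\Omega(n\log n)=\Omega(\LZgr)$.
\end{proof}

In this example $z\log_\sigma z=(\frac34+o(1))n$. So the term $Cz$ cannot be dropped from Theorem~\ref{thm:lower} when $\epsilon<\frac13$.

\begin{remark}
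Theorem~\ref{thm:upper} and Corollaries~\ref{cor:all} and~\ref{cor:nsigma} also hold for the variant of LZ77 from~\cite{StorerSzymanski}. There a phrase is either a letter or a string with an earlier occurrence, the latter written as $\langle d,\ell\rangle$. Each parsing of this kind is a parsing in our sense, and each of our phrases splits into at most two phrases of this kind. So the greedy parsing of the variant has between $z$ and $2z$ phrases, and our short encodings remain short.

The proof of Theorem~\ref{thm:upper} applies because it needs only the first occurrences of letters and the cost of lengths (in Lemma~\ref{lem:count}, let $b(f)$ count only this cost). In Case 1 above, a greedy phrase of the variant that starts inside the second copy of $\phi(Q_j)$ extends at least to its end. So two phrases again cover this copy, and the same distances are forced. Case 2 can be avoided by raising $z$ to $\lceil K\sigma\rceil$. This is possible unless $n=O(\sigma)$, in which case the ratio is $\Theta(1)$.
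\end{remark}

\section{Huffman-Coded Phrases}\label{sec:huffman}

We now allow the codes to adapt to the parsing. Consider one of the three components of the triples, and let $X$ be the set of values that it takes. We say that this component is \emph{Huffman-coded} if it is written with a prefix-free code on $X$, with nonempty codewords, that minimizes the total length~\cite{Huffman}. In this case the encoding also contains a table of $\Theta(\sum_{x\in X}\log(x+2))$ bits. This is the cost of storing the shape of the code tree and writing the labels of its leaves with a fixed code. Both $\LZgr$ and $\LZopt$ now include the tables.

Each of the three components may be Huffman-coded or not. Only one combination of these choices changes the answer.

\begin{theorem}\label{thm:huffman}
Let any subset of the three components be Huffman-coded. If distances and lengths are both Huffman-coded, then Theorems~\ref{thm:upper} and~\ref{thm:lower} and Corollary~\ref{cor:all} hold with $\lambda=\log(1+\log_\sigma z)$ replaced by $1$, that is, with $F$ replaced by $\log n+\sigma\log\sigma+z$. Otherwise they hold unchanged.
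\end{theorem}
\begin{proof}
We use two observations. First, a Huffman-coded component, together with its table, costs at most a constant times its cost under a fixed code. Secondly, for either kind of coding, each distinct value $x$ of a component costs $\Omega(\log(x+2))$ bits at least once, in a codeword or in the table.

The first observation gives $\LZgr=O(z\log n)$. By the second, the proof of Theorem~\ref{thm:upper} still gives $\LZopt=\Omega(\log n+\sigma\log\sigma)$. Also $\LZopt\ge z$, since codewords are nonempty. If distances or lengths use a fixed code, Lemma~\ref{lem:count} gives $\LZopt=\Omega(z\lambda)$. This proves the upper bounds on the ratio.

For the lower bounds, take the strings from the proof of Theorem~\ref{thm:lower}. The large distances that we found in their greedy encodings are pairwise distinct, so $\LZgr=\Omega(z\log n)$ by the second observation. By the first, $\LZopt=O(F)$. It remains to improve this to $O(\log n+\sigma\log\sigma+z)$ when distances and lengths are both Huffman-coded. In Case 2 we have $\lambda=O(1)$, and there is nothing to prove.

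In Case 1, consider the short encoding of $s$. It has $O(z)$ phrases. By Lemma~\ref{lem:standard}, its explicit letters cost $O(\log n+\sigma\log\sigma+z)$ bits. Call a phrase \emph{exceptional} if it is the long phrase of $\phi(0^\rho)$ or one of the last two phrases.

List the distances in this order: $0$; the distances of the exceptional phrases; and then, for $e=0,1,\ldots,2p-1$, the number $h2^eM$ and $h$ times the two numbers in~\eqref{eq:dist}. List the lengths in this order: $1$; $h+1$; the lengths of the exceptional phrases; and then $h(m-r)+1$ for $r=0,1,\ldots,m$. These lists contain all values that occur. Remove repetitions, and give the $j$th value of each list the codeword $0^{j-1}1$.

With these codes, the distances and lengths of the phrases arising from one copy of $B_i$ take $O(1+r_i+\nu(x_i)+\nu(y_i))$ bits. Every other phrase needs $O(1)$ bits for its distance and length. By~\eqref{eq:sum}, the total is $O(z)$, and the Huffman codes do no worse.

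Finally, the two tables contain $O(1)$ exceptional values, which cost $O(\log n)$ bits. They contain $O(p+m)=O(\log z)$ other values, each at most $h4^p(M+1)=z^{O(1)}$. These cost $O(\log^2z)=O(z)$ bits. Corollary~\ref{cor:all} follows as before.
\end{proof}

\begin{corollary}\label{cor:huffman}
If distances and lengths are Huffman-coded, the maximum of $\LZgr/\LZopt$ over the strings of length $n$ with $\sigma$ distinct letters is $\Theta(\min\{n/\sigma,\log n\})$. In particular, it is $\Theta(\log n)$ for binary strings.
\end{corollary}
\begin{proof}
Repeat the proof of Corollary~\ref{cor:nsigma}, using Theorem~\ref{thm:huffman}, with $\lambda$ and $\Lambda$ replaced by $1$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{thm:upper} and Corollary~\ref{cor:all} determine the worst-case loss of the greedy parsing for all $n$, $z$, and $\sigma$, with $z$ given up to a constant factor. Theorem~\ref{thm:lower} does so for the exact value of $z$, except in the range $z\log_\sigma z-4z\le n<(1+\epsilon)z\log_\sigma z+Cz$. By Proposition~\ref{prop:limit}, the formula can fail in this range on large alphabets. We do not know whether it can fail there on a constant alphabet, or whether the factor $1+\epsilon$ can be removed.

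The model of Section~\ref{sec:huffman} is one natural formalization of entropy coding, and it is not a description of a particular file format. Our proofs use the facts that every phrase costs at least one bit and that every new value must be spelled out once. They do not cover arithmetic coding with arbitrarily small costs per phrase, or coders that predict a distance from the preceding ones. It would be interesting to find the worst-case ratio for such coders.

\end{document}
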